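\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathcal P}
\newcommand{\GG}{\mathcal G}
\newcommand{\Gt}{\tilde{\mathcal G}}
\newcommand{\BB}{\mathcal B}
\newcommand{\LL}{\mathcal L}
\newcommand{\EE}{\mathcal E}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\av}[1]{[\![#1]\!]}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\divh}{div_h}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Ekman Boundary Layers Under Critical Transport Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the fast rotation and vanishing vertical viscosity limit of the 3D Navier-Stokes equations between two plates, with a transport-stretching noise whose vertical component has size $\nu^\alpha$. Goodair and Sobczak proved convergence to a damped 2D equation for $\alpha>\frac12$ and two dimensional $H^1$ data, and left open the critical exponent in the presence of damping. We treat every $\alpha\ge\frac12$ and every three dimensional datum of finite energy, in the same norm $L^2_\omega L^\infty_tL^2_x$, and we show that this range of $\alpha$ is optimal. The solution splits into a 2D flow and inertial waves which solve a linear equation. At $\alpha=\frac12$ the Ekman damping constant is replaced by an explicit operator determined by the noise.
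\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the stochastic Navier-Stokes-Coriolis equation
\begin{equation}\label{NSC}
du+\Big[B(u,u)+A_hu+\nu A_zu+\frac1\eps\PP Ju\Big]dt+\sum_i\PP(\GG_i^h+\nu^\alpha\GG_i^z)u\circ dW^i=0
\end{equation}
in $\mathcal O=\T^2\times(0,1)$, where $\T^2=(\mathbb R/2\pi\mathbb Z)^2$, with $u=0$ on the two plates. Points are written $(x,z)$. The operator $\PP$ projects onto divergence-free fields which are tangent to the plates and have zero horizontal mean at each height. Further, $B(f,g)=\PP(f\cdot\nabla g)$, $A_h=-\PP\Delta_h$, $A_z=-\PP\partial_3^2$ and $Ju=e_3\wedge u$. The $W^i$ are independent Brownian motions, and
\[
\GG_i^hf=\sum_{j=1}^2\big(\xi_i^j\partial_jf+f^j\nabla\xi_i^j\big),\qquad
\GG_i^zf=\xi_i^3\partial_3f+f^3\nabla\xi_i^3,
\]
for divergence-free fields $\xi_i:\T^2\to\mathbb R^3$ with $\sum_i\|\xi_i\|_{W^{4,\infty}}^2<\infty$. We let $\nu,\eps\to0$ with $\nu/\eps\to\beta\in[0,\infty)$.

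This is the model of Goodair and Sobczak. In \cite[Theorem 3.3]{GS} they take $\alpha>\frac12$ and a two dimensional datum in $H^1$, and construct weak solutions converging to a 2D stochastic Navier-Stokes flow $w$ with damping $\sqrt{2\beta}\,w$. Their proof also covers $\alpha=\frac12$ when $\beta=0$. The case $\alpha=\frac12$, $\beta>0$, in which the noise enters the Ekman layer at leading order, is posed there as an open problem.

We solve this problem. Let $Q$ subtract the horizontal mean, and define on zero-mean functions on $\T^2$
\begin{equation}\label{K}
S_if=Q(\xi_i^3f),\qquad K=I+\frac{\sigma^2}2\sum_iS_i^2,\qquad
\sigma=\begin{cases}1,&\alpha=\frac12,\\0,&\alpha>\frac12.\end{cases}
\end{equation}
The 2D limit equation is
\begin{equation}\label{2D}
dw+\Big[B(w,w)+A_hw+\sqrt{2\beta}\,\PP K^{1/2}(w+Jw)\Big]dt+\sum_i\PP\GG_i^hw\circ dW^i=0.
\end{equation}
We also remove the assumptions on the datum. For any three dimensional datum of finite energy, the vertical average of $u^h$ converges to the solution of \eqref{2D}. The rest of $u$ is described, in the energy norm, by a linear equation for damped inertial waves. This is Theorem \ref{main}. Finally, Theorem \ref{sharp} shows that convergence can fail for every $\alpha\in[0,\frac12)$ and every $\beta$.

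\subsection{Deterministic Theory}

Without noise, the limit for two dimensional data is due to Grenier and Masmoudi \cite{GM}, and three dimensional data were treated by Masmoudi \cite{M}. Chemin, Desjardins, Gallagher and Grenier \cite{CDGG1} allowed general $L^2$ data between infinite plates, where the waves disperse; see also their book \cite{CDGG2}. In a periodic domain the waves persist. They are studied by averaging over the fast oscillations, as in Schochet \cite{S}. The resonant nonlinearity, and the fact that the waves do not force the 2D flow, are known from the work of Babin, Mahalov and Nicolaenko \cite{BMN} and of Embid and Majda \cite{EM}. We use these ideas, and prove in Lemma \ref{res} the form of them that we need. A combination of weak convergence with a relative energy estimate is used for Ekman layers over topography in \cite{CFG}.

\subsection{Structure of the Noise}

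At $\alpha=\frac12$ the It\^o-Stratonovich corrector changes the vertical diffusion from $\nu\partial_3^2$ to $\nu K\partial_3^2$, at leading order. In \cite[Subsection 1.2]{GS} the damping
\[
\sqrt{2\beta\Big(1+\tfrac12\textstyle\sum_i(\xi_i^3)^2\Big)}\;w
\]
is suggested, while the effect of the vertical martingale is left undetermined. Equation \eqref{2D} shows that this martingale leaves no term in the limit. It also confirms the suggested damping when the $\xi_i^3$ are constant, because $\PP Jw=0$.

In general there are two differences. The field $K^{1/2}Jw$ need not be a gradient, and the zero-mean constraint in $\PP$ makes $K$ nonlocal. For example, take only $\xi_1=2\cos x_1\,e_3$ and $\xi_2=2\sin x_1\,e_3$, with $u_0=(0,\cos x_1,0)$. Then $K\cos x_1=2\cos x_1$, so $w_t=e^{-(1+2\sqrt\beta)t}u_0$. The damping is $2\sqrt\beta$, whereas the suggested formula gives $\sqrt{6\beta}$.

\subsection{Aspects of the Proof}

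Apart from \cite{GS}, the closest stochastic result is \cite{WZ}, on Ekman layers with additive noise. Dalibard \cite{D} constructed layers driven by a random stationary surface stress, and Flandoli and Mahalov \cite{FM} studied stochastic averaging without boundaries. The noise above is used without rotation in \cite{G}.

The proof in \cite{GS} subtracts the classical Ekman profile from $u$. The noise acting on this profile produces a quadratic variation of order $\nu^{2\alpha-1}$, which is not small at $\alpha=\frac12$. Changing the profile does not help. If $K$ is a number, the mean profile accounts for only a fraction $1/K$ of the energy lost through friction. The remainder is dissipated by random fluctuations of order one inside the layer.

We therefore construct no approximate layer, and obtain two facts from the solution itself. First, the correlation of the layer with any inertial wave solves a deterministic Ekman problem with diffusion $K$ (Lemma \ref{profile}). This identifies the friction. Second, the viscous dissipation in the layer is at least the work of that friction (Proposition \ref{diss}). We prove this with a localised energy balance, in which the quadratic variation cancels the enhanced diffusion and the remaining term has a sign for a convex weight. These facts close a relative energy estimate. For three dimensional data we must also control the nonlinear term at high vertical frequencies, where no compactness is available (Lemma \ref{nonlin}).

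\section{Preliminaries}

Subsection \ref{s:fa} describes the inertial waves and their resonances, and Subsection \ref{s:bl} introduces the operators attached to the plates. Subsections \ref{s:st} and \ref{s:tn} contain the probabilistic tools and the estimates on the noise.

We fix a sequence $(\nu,\eps)\to0$ with $\nu/\eps\to\beta$ and omit its index. Unless stated otherwise $\alpha\ge\frac12$. Unlabelled limits are taken along this sequence. The symbol $o(1)$ denotes a deterministic quantity tending to zero along it, all other parameters being fixed. Constants $C$ and exponents $p$ do not depend on $\nu,\eps$.

\subsection{Functional Analytic Preliminaries}\label{s:fa}

Let $H$ be the range of $\PP$, let $V=H\cap H_0^1(\mathcal O)$, and let $V_h=\{f\in H:\nabla_hf\in L^2\}$. In \cite{GS} the first two spaces are called $L^2_\sigma$ and $W^{1,2}_\sigma$. We write $\|\cdot\|$, $\ip\cdot\cdot$ for $L^2(\mathcal O)$ and $|\cdot|$, $\ip\cdot\cdot_h$ for $L^2(\T^2)$. Spaces are complexified when needed, with products linear in the first entry. Put $d(z)=\min(z,1-z)$. For $f\in V_h$,
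\begin{equation}\label{basic}
\|f\|\le\|\nabla_hf\|,\qquad \|f(z)\|_{L^4(\T^2)}^2\le C|f(z)||\nabla_hf(z)|,\qquad |f^3(z)|\le C\sqrt{d(z)}\,\|\nabla_hf\|.
\end{equation}
The last bound follows from $\partial_3f^3=-\divh f^h$. We set $\|f\|_{1/2}=\||\nabla_h|^{1/2}f\|$, so that $\|f\|_{1/2}^2\le\|f\|\|\nabla_hf\|$.

The Coriolis operator $\LL=\PP J$ is skew-adjoint on $H$. We also write $J$ for the rotation $(a_1,a_2)\mapsto(-a_2,a_1)$. For $k\in\mathbb Z^2\setminus\{0\}$ and $n\ge1$, put $\tilde k=k/|k|$, $\mu=\pi n(|k|^2+\pi^2n^2)^{-1/2}$ and
\[
\varphi_{k,0}=\frac{e^{\ii k\cdot x}}{2\pi}(J\tilde k,0),\qquad
\varphi_{k,n}^\pm=\frac{e^{\ii k\cdot x}}{2\pi}\Big((\mu\tilde k\mp\ii J\tilde k)\cos\pi nz,\ -\ii\sqrt{1-\mu^2}\sin\pi nz\Big).
\]
Expansion in cosines and sines shows that these fields form an orthonormal basis of $H$, with $\LL\varphi_{k,0}=0$ and $\LL\varphi^\pm_{k,n}=\pm\ii\mu\varphi^\pm_{k,n}$. We list them as $\varphi_j$, with parameters $k_j,n_j$ and eigenvalues $\ii\omega_j$, and put $f_j=\ip f{\varphi_j}$. Modes with $n_j\ge1$ are called waves. For $f\in V$ we have $\|\partial_3f\|^2=\sum\pi^2n_j^2|f_j|^2$.

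Let $\Pi_\omega$ project onto the modes with $\omega_j=\omega$. Thus $\Pi_0f=(\int_0^1f^hdz,0)$. Let $\Pi^N$ project onto the modes with $|k_j|,n_j\le N$. The resonant nonlinearity is
\[
\BB(f,g)=B(\Pi_0f,\Pi_0g)+\sum_{\omega\ne0}\Pi_\omega\big(B(\Pi_0f,\Pi_\omega g)+B(\Pi_\omega g,\Pi_0f)\big).
\]

\begin{lemma}\label{res}
Fix a mode $\varphi_m$, and let
\[
c_{jl}=-\frac12\int_{\mathcal O}(\varphi_j\otimes\varphi_l+\varphi_l\otimes\varphi_j):\nabla\overline{\varphi_m},\qquad \lambda_{jl}=\omega_j+\omega_l-\omega_m,
\]
so that $\ip{B(f,f)}{\varphi_m}=\sum c_{jl}f_jf_l$.
\begin{enumerate}
\item We have $\ip{\BB(f,f)}{\varphi_m}=\sum_{\lambda_{jl}=0}c_{jl}f_jf_l$, and pairs of waves contribute nothing to this sum. Both quadratic forms are bounded on $H$.
\item The $c_{jl}$ are bounded, and vanish unless $|n_j-n_l|\le n_m$. There is $c_0>0$ such that, for every $M$, $c_{jl}\to0$ as $n_j\to\infty$ along pairs with $|k_j|,|k_l|\le M$ and $|\lambda_{jl}|<c_0$.
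\item For real $f$, the operator $\BB(f,\cdot)$ is skew-symmetric. On waves it preserves $|k|$, $n$ and $\omega$. Moreover
\begin{equation}\label{Bbound}
|\ip{\BB(f,g)}{\phi}|\le C\|f\|_{1/2}\|g\|_{1/2}\|\nabla_h\phi\|.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
If $c_{jl}\neq0$ then $k_m=k_j+k_l$ and $n_m=|n_j\pm n_l|$. So the number of waves among the three modes is zero, two or three.

Three waves are never resonant. Each has $\omega^2=(1+qs)^{-1}$, where $q=|k|^2/n^2$ is rational and $s=\pi^{-2}$. The relation $\lambda_{jl}=0$ implies
\[
\omega_j^4+\omega_l^4+\omega_m^4-2(\omega_j^2\omega_l^2+\omega_j^2\omega_m^2+\omega_l^2\omega_m^2)=0.
\]
The left side is a rational function of $s$ with rational coefficients, equal to $-3$ at $s=0$. It cannot vanish at a transcendental number.

Next let $n_m=0$, and let $\varphi_j,\varphi_l$ be waves with $n_j=n_l$ and signs $+$ and $-$. Then $c_{jl}$ is a fixed multiple of
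\[
(a\cdot k_m)(a'\cdot Jk_m)+(a\cdot Jk_m)(a'\cdot k_m),\qquad a=\mu_j\tilde k_j-\ii J\tilde k_j,\quad a'=\mu_l\tilde k_l+\ii J\tilde k_l.
\]
Resonance means $|k_j|=|k_l|$. In that case reflection in the axis $k_m$ maps $a$ to $a'$, and the expression vanishes. The remaining resonant terms are those in $\BB$. The form $\ip{\BB(f,f)}{\varphi_m}$ is a finite sum if $n_m\ge1$, and all other boundedness claims follow by moving the derivative to $\varphi_m$. This proves (1).

The expression also vanishes at $\mu_j=\mu_l=1$, where $Ja=\ii a$ and $Ja'=-\ii a'$. This gives (2) with $c_0=1$ when $\omega_m=0$. When $\omega_m\ne0$ take $c_0=|\omega_m|/2$. Only finitely many pairs with $c_{jl}\neq0$ then qualify, because $\omega_j+\omega_l$ accumulates only at $0$ and $\pm2$.

For (3), put $w=\Pi_0f$. Interaction with $w$ preserves $n$, and $n$ and $\omega\ne0$ determine $|k|$. If $g=\Pi_\omega g$ with $\omega\neq0$, then $\int(g\otimes\bar g+\bar g\otimes g):\nabla w=0$ by (1). This gives skew-symmetry. On waves with $|k|=\lambda$, only the part $w_\lambda$ of $w$ with frequencies at most $2\lambda$ acts, and
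\[
\lambda\|w_\lambda\|_\infty+\|\nabla w_\lambda\|_\infty\le C\lambda^{3/2}\|w\|_{1/2}.
\]
Summing over these orthogonal blocks proves \eqref{Bbound} for waves. For the 2D part use $H^{1/2}(\T^2)\subset L^4(\T^2)$.
\end{proof}

\subsection{Boundary Layer Operators}\label{s:bl}

Let $\mathfrak h$ be the zero-mean subspace of $L^2(\T^2;\mathbb C^2)$, and $\mathfrak h_M$ its part with $|k|\le M$. On $\mathfrak h$ the operator $K\ge I$ is bounded, self-adjoint and commutes with $J$. For $|\omega|<1$ define, with the principal square root,
\[
\Lambda_\omega=K^{-1/2}(J-\ii\omega)^{1/2}.
\]
This operator is normal and has strictly positive real part. Write $\tr_zf=f^h(\cdot,z)$. The \emph{Ekman operator} is given by
\begin{equation}\label{ekman}
\ip{\EE f}g=\sum_\omega\sum_{z\in\{0,1\}}\ip{K\Lambda_\omega\tr_z\Pi_\omega f}{\tr_z\Pi_\omega g}_h.
\end{equation}
An eigenspace of $\LL$ contains at most one mode for each $k$, so $|\tr_z\Pi_\omega f|^2\le2\|\Pi_\omega f\|^2$. Hence $\EE$ is bounded on $H$. It preserves real fields, has nonnegative real part and commutes with each $\Pi_\omega$. Since $J^{1/2}=(I+J)/\sqrt2$,
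\begin{equation}\label{E0}
\EE w=\sqrt2\,\PP K^{1/2}(w+Jw)\qquad\text{if }w=\Pi_0w.
\end{equation}
The operator $\EE$ is also bounded for the norm $\|f\|_1^2=\sum(|k_j|^2+\pi^2n_j^2)|f_j|^2$. Indeed, on each eigenspace this norm is a constant multiple of $\|\nabla_hf\|$. The commutator $[\nabla_h,K]$ is bounded, and hence so is $[\nabla_h,K^{1/2}]$, by the Cauchy formula.

For $f\in H$ write $Jf-\LL f=\nabla q$, and set $\Gamma f=\nabla_hq|_{z=0}$. This is the pressure force which drives the lower layer. We have
\begin{equation}\label{Gamma}
\Gamma\Pi_\omega=(J-\ii\omega)\tr_0\Pi_\omega,\qquad|\Gamma\varphi_j|=\frac{|k_j|^2}{|k_j|^2+\pi^2n_j^2}.
\end{equation}
Thus $\sum_{k_j=k}|\Gamma\varphi_j|^2\le C|k|$. It follows that $\Gamma:V_h\to\mathfrak h$ is compact, and that its projection on $\mathfrak h_M$ is bounded on $H$.

Put $\delta=\sqrt{\eps\nu}$. For functions of $Z=z/\delta$, a prime denotes $\partial_Z$, and $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(0,\infty;\mathfrak h)$. Given $b\in H^1(0,\infty;\mathfrak h_M)$ supported in $[0,R]$, define the divergence-free field
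\[
\hat b=\Big(b(z/\delta),\ \delta\int_{z/\delta}^\infty\divh b\,dZ\Big).
\]
With constants depending on $M$ and $R$, scaling gives
\begin{equation}\label{hat}
\|\nabla_h\hat b\|\le C\sqrt\delta\|b\|,\qquad
\|\nabla_h\hat b\|_\infty+\|\nabla_h\partial_3\hat b\|_{L^1_zL^2_x}+\|\sqrt z\,\partial_3\hat b\|_{L^2_zL^\infty_x}\le C\|b\|_{H^1}.
\end{equation}
For $f\in V$ let $D(f)=\|\nabla_hf\|+\sqrt\nu\|\partial_3f\|$. The Poincar\'e inequality, \eqref{basic} and \eqref{hat} give
\begin{equation}\label{thin}
\|f\|_{L^2(z<R\delta)}\le R\sqrt\eps\,D(f),\qquad|\ip{f\otimes f}{\nabla\hat b}|\le C\sqrt\eps\,D(f)^2\|b\|_{H^1}.
\end{equation}
All constructions are transferred to the upper plate by reflection.

\subsection{Stochastic Preliminaries}\label{s:st}

Fix $T>0$. A \emph{weight} is an adapted, right-continuous, nonincreasing process $\theta$ with values in $[0,1]$. We write
\[
\av F=\E\int_0^T\theta_tF_t\,dt.
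\]
Statements about $\av\cdot$ are meant for an arbitrary choice of weight for each $(\nu,\eps)$. If $\Xi$ is an It\^o process with drift $F$ whose martingale part has an integrable supremum, integration by parts in $\int\theta\,d\Xi$ gives
\begin{equation}\label{ibp}
|\av F|\le2\,\E\sup_{t\le T}|\Xi_t|.
\end{equation}

We use the following case of a theorem of Agresti and Veraar \cite[Theorem 3.5]{AV}. Let $\mathsf V\subset\mathsf H\subset\mathsf V'$ be a Gelfand triple of Hilbert spaces. Let $\mathsf A:\mathsf V\to\mathsf V'$ and $\mathsf G:\mathsf V\to\ell^2(\mathsf H)$ be bounded linear maps with
\[
2\ip{\mathsf Af}f-\|\mathsf Gf\|^2\ge c\|f\|_{\mathsf V}^2-C\|f\|_{\mathsf H}^2,\qquad c>0.
\]
Let $\mathsf B$ be a bounded bilinear map from $[\mathsf H,\mathsf V]_{1/2}$ to $\mathsf V'$ with $\ip{\mathsf B(f,f)}f=0$. Then $df+[\mathsf Af+\mathsf B(f,f)]dt+\mathsf Gf\,dW=0$ has, for each datum in $\mathsf H$, a unique adapted solution with paths in $C([0,T];\mathsf H)\cap L^2(0,T;\mathsf V)$.

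\subsection{Transport-Stretching Noise}\label{s:tn}

Put $\Gt_i=\GG_i^h+\nu^\alpha\GG_i^z$, and let a star denote the formal adjoint. Each of $\GG_i^h$, $\GG_i^z$, added to its adjoint, is multiplication by a matrix of size $C\|\xi_i\|_{W^{1,\infty}}$. Set $G_i=\PP\GG_i^h$ and $G_i^*=\PP\GG_i^{h*}$. Both preserve the vertical index $n$. On $V_h$ define the bounded forms
\begin{align*}
\mathfrak a(f,g)&=\ip{\nabla_hf}{\nabla_hg}-\tfrac12\sum_i\ip{G_if}{G_i^*g},\\
\mathfrak q(f,g)&=\mathfrak a(f,g)+\mathfrak a(g,f)-\sum_i\ip{G_if}{G_ig}+\sqrt\beta\big(\ip{\EE f}g+\ip{\EE g}f\big),
\end{align*}
the second for real fields. As $G_i+G_i^*$ is bounded, Young's inequality gives
\begin{equation}\label{coer}
\mathfrak q(f,f)\ge\|\nabla_hf\|^2-C\|f\|^2.
\end{equation}

\begin{lemma}\label{noise}
Let $f,\phi\in V$. If $\GG$ is $\GG_i^h$, $\GG_i^z$ or one of their adjoints, then $\|(Q-\PP)\GG f\|\le C\|\xi_i\|_{W^{1,\infty}}\|f\|$. Moreover
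\[
\sum_i\ip{\PP\Gt_if}{\Gt_i^*\phi}=\sum_i\ip{G_if}{G_i^*\phi}-\nu^{2\alpha}\sum_i\ip{S_i\partial_3f}{S_i\partial_3\phi}+O\big(\nu^{1/4}D(f)\|\nabla_h\partial_3\phi\|_{L^1_zL^2_x}\big).
\]
\end{lemma}

\begin{proof}
Let $\xi$ be $(\xi_i^1,\xi_i^2,0)$ or $\xi_i^3e_3$. For smooth compactly supported $f\in V$, the field $\xi\cdot\nabla f-f\cdot\nabla\xi$ is divergence-free and compactly supported, so $Q-\PP$ annihilates it. The first claim follows by density.

Since $Q-\PP$ is an orthogonal projection, we may now replace $\PP$ by $Q$ in all terms containing $\nu^\alpha$, at a cost $C\nu^\alpha\|f\|\|\phi\|$. The term with two vertical derivatives is the one displayed. Each other such term has at most one vertical and one horizontal derivative, which we move to $\phi$. It is then bounded by $C\nu^{1/2}\|f\|_{L^\infty_zL^2_x}\|\nabla_h\partial_3\phi\|_{L^1_zL^2_x}$. Finally, $\|f\|_{L^\infty_zL^2_x}^2\le2\|f\|\|\partial_3f\|\le\nu^{-1/2}D(f)^2$.
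\end{proof}

\section{The Main Result}

We state the theorems in Subsection \ref{s:state}. The limit equation is solved in Subsection \ref{s:lim}, and weak solutions are selected in Subsection \ref{s:sel}. Subsections \ref{s:osc} and \ref{s:layer} analyse the fast oscillations and the Ekman layer. The two theorems are proved in Subsections \ref{s:proof} and \ref{s:sharp}.

\subsection{Definitions and Statement of the Main Result}\label{s:state}

\begin{definition}
A \emph{Leray solution} of \eqref{NSC} with deterministic datum $u_0\in H$ consists of a filtered probability space, Brownian motions $(W^i)$, and a progressively measurable process $u$, weakly continuous in $H$ and with paths in $L^2(0,T;V)$, with the following two properties. First, $u$ starts from $u_0$ and, for all $\phi\in V$,
\begin{multline}\label{weak}
d\ip u\phi=-\Big[\ip{B(u,u)}\phi+\ip{\nabla_hu}{\nabla_h\phi}+\nu\ip{\partial_3u}{\partial_3\phi}+\frac1\eps\ip{Ju}\phi\\
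-\frac12\sum_i\ip{\PP\Gt_iu}{\Gt_i^*\phi}\Big]dt-\sum_i\ip{\Gt_iu}\phi\,dW^i.
\end{multline}
Second, almost surely $\|u_t\|^2\le\mathsf e_t$ for all $t$, where $\mathsf e_0=\|u_0\|^2$ and
\begin{equation}\label{energy}
d\mathsf e=\Big[-2\|\nabla_hu\|^2-2\nu\|\partial_3u\|^2+\sum_i\ip{\PP\Gt_iu}{(\Gt_i+\Gt_i^*)u}\Big]dt-2\sum_i\ip{\Gt_iu}u\,dW^i.
\end{equation}
\end{definition}

These are the martingale weak solutions of \cite{GS} which satisfy the energy inequality, as Galerkin limits do. We compare $u$ with the solution $v$, driven by the same Brownian motions, of
\begin{equation}\label{limit}
dv+\Big[\frac1\eps\LL v+\BB(v,v)+A_hv+\sqrt\beta\,\EE v-\frac12\sum_iG_i^2v\Big]dt+\sum_iG_iv\,dW^i=0,\qquad v_0=u_0.
\end{equation}
This equation has no vertical viscosity, vertical noise or no-slip condition. By \eqref{E0}, $w=\Pi_0v$ solves \eqref{2D}, which does not involve $\eps$. Given $w$, the waves $v-w$ solve a linear equation.

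\begin{theorem}\label{main}
Let $\alpha\ge\frac12$ and $u_0\in H$, and let $\nu,\eps\to0$ with $\nu/\eps\to\beta\in[0,\infty)$.
\begin{enumerate}
\item Equation \eqref{limit} has a unique solution with paths in $C([0,T];H)\cap L^2(0,T;V_h)$.
\item There exist Leray solutions of \eqref{NSC} such that
\begin{equation}\label{conv}
\E\Big[\sup_{t\le T}\|u_t-v_t\|^2+\int_0^T\|\nabla_h(u_t-v_t)\|^2dt\Big]\longrightarrow0.
\end{equation}
\item If $\beta>0$, or if $u_0=\Pi_0u_0$, then \eqref{conv} holds for every sequence of Leray solutions.
\end{enumerate}
In particular $\E\sup_t\|\Pi_0u_t-w_t\|^2\to0$ for these solutions, where $w$ solves \eqref{2D} with datum $\Pi_0u_0$. If $u_0=\Pi_0u_0$, then $v=w$.
\end{theorem}

\begin{theorem}\label{sharp}
Let $0\le\alpha<\frac12$, $\xi_1=e_3$, and $\xi_i=0$ for $i\ge2$. Let $\nu,\eps\to0$ with $\nu^{2\alpha}/\eps\to\infty$. Then all Leray solutions with datum $u_0\in H$ satisfy
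\[
\E\Big|\int_0^t\ip{u_s}g\,ds\Big|\longrightarrow0\qquad\text{for all }t\le T,\ g\in\Pi_0H.
\]
If $\Pi_0u_0\ne0$, no subsequence of $\Pi_0u$ converges in $L^2(\Omega;L^\infty(0,T;H))$.
\end{theorem}

For $\alpha<\frac12$, the condition $\nu^{2\alpha}/\eps\to\infty$ is automatic if $\beta>0$. It holds with $\beta=0$ for $\eps=\nu^{\alpha+1/2}$. So the range of $\alpha$ in Theorem \ref{main} is optimal for each $\beta$.

\subsection{A Priori Estimates for the Limit Equation}\label{s:lim}

\begin{lemma}\label{tails}
Part (1) of Theorem \ref{main} holds. All moments of $\sup_t\|v\|^2+\int_0^T\|\nabla_hv\|^2dt$ are bounded uniformly in $\eps$. With $v^N=\Pi^Nv$,
\begin{equation}\label{tail}
\lim_{N\to\infty}\sup_\eps\E\Big[\sup_t\|v-v^N\|^2+\int_0^T\|\nabla_h(v-v^N)\|^2dt\Big]=0.
\end{equation}
\end{lemma}

\begin{proof}
Apply the theorem in Subsection \ref{s:st} with $\mathsf V=V_h$, using Lemma \ref{res}(3) and \eqref{coer}. The energy identity is
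\begin{equation}\label{venergy}
d\|v\|^2=-\mathfrak q(v,v)dt-2\sum_i\ip{G_iv}v\,dW^i,\qquad\sum_i\ip{G_iv}v^2\le C\|v\|^4.
\end{equation}
The Burkholder-Davis-Gundy and Gr\"onwall inequalities give the moments.

The law of $w$ does not depend on $\eps$, so \eqref{tail} holds for $w$ by dominated convergence. The field $r=v-w$ solves \eqref{limit} with $\BB(w,r)$ in place of $\BB(v,v)$. Wave solutions of this linear equation satisfy, uniformly in $\eps$,
\begin{equation}\label{lin}
\E\Big[\sup_t\|r\|^2+\int_0^T\|\nabla_hr\|^2dt\Big]\le C\|r_0\|^2.
\end{equation}

If $\|r_0\|_1<\infty$, the same bound holds with $\|\cdot\|_1$ in place of $\|\cdot\|$. To see this, apply $\partial_1$, $\partial_2$ and the multiplier $\pi n_j$ to the Galerkin system defined by $\Pi^N$. The terms with $\LL$ and $\BB(w,\cdot)$ drop out by Lemma \ref{res}(3), and $\EE$ is bounded for $\|\cdot\|_1$. The multiplier commutes with $G_i$, while $[\nabla_h,G_i]$ is of first order in the horizontal variables. The commutators therefore add at most $C\|r\|_1\|\nabla_hr\|_1$ to the drift and $C\|r\|_1^4$ to the rate of quadratic variation. The estimate closes as before and passes to the limit.

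Now split $r_0$ into finitely many modes and a small remainder. Use $\|f-\Pi^Nf\|\le\|f\|_1/N$ for the first part and \eqref{lin} for the second.
\end{proof}

\subsection{Selection of Martingale Weak Solutions}\label{s:sel}

For part (2) of Theorem \ref{main} with $\beta=0$ we use Leray's regularisation in the horizontal variables. Let $P_\ell$ project onto $|k|\le\ell$, and replace $B(u,u)$ by $B(P_\ell u,u)$ in \eqref{weak}. Since $\|P_\ell u\otimes u\|\le C_\ell\|u\|\|\nabla u\|$, a solution $u^\ell$ has drift in $L^2(0,T;V')$. The variational It\^o formula thus applies to it, and $\|u^\ell\|^2=\mathsf e$.

For fixed $\nu,\eps$ and any $\alpha$, the standard compactness method (see \cite{BM} and \cite[Subsection 3.3]{GS}) gives $u^\ell$ as a Galerkin limit, and then a Leray solution $u$ as a subsequential limit of $u^\ell$. We recall the reason. The energy balance bounds all moments in $L^\infty H\cap L^2V$, and the drift is bounded in $L^{4/3}V'$. So the laws are tight in $L^2H$, in $C([0,T];H_{\rm weak})$ and in $L^2V$ with its weak topology. On a Skorokhod-Jakubowski representation one passes to the limit in \eqref{weak}. In \eqref{energy} the dissipation is lower semicontinuous, the other drift term is a product of a weakly and a strongly convergent factor, and the martingale integrand is continuous on $H$.

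We include $v$ in this representation; the law of $(v,W)$ does not depend on $\ell$. By Fatou's lemma, the left side of \eqref{conv} for $u$ is at most $\eps$ plus the same quantity for $u^\ell$, for some $\ell\ge1/\eps$. It is therefore enough to prove \eqref{conv} in three cases:
\begin{enumerate}
\item[(A)] $\beta>0$, and $u$ is any Leray solution;
\item[(B)] $\beta=0$, $u_0=\Pi_0u_0$, and $u$ is any Leray solution;
\item[(C)] $\beta=0$, and $u=u^\ell$ with $\ell\ge1/\eps$.
\end{enumerate}
We assume one of these until Subsection \ref{s:sharp}. Set
\[
X=1+\sup_{t\le T}(\|u_t\|+\|v_t\|),\qquad D=1+D(u)+\|\nabla_hv\|.
\]
Since $\nu^{2\alpha}\le\nu$, the drift of $\mathsf e$ is at most $-\frac12D(u)^2+C\mathsf e$, and its rate of quadratic variation is at most $C\mathsf e^2$. Together with Lemma \ref{tails} this gives, for every $p$,
\begin{equation}\label{mom}
\E X^p+\E\Big(\int_0^TD^2dt\Big)^p\le C_p.
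\end{equation}
In particular $\av{X^pD^2}\le C$, and all martingales below are admissible in \eqref{ibp}.

Let $K_\nu=I+\frac12\nu^{2\alpha-1}\sum_iS_i^2$, which tends to $K$ in norm. Lemma \ref{noise} turns \eqref{weak} into
\begin{multline}\label{weak2}
d\ip u\phi=-\Big[\frac1\eps\ip{Ju}\phi+\nu\ip{K_\nu\partial_3u}{\partial_3\phi}+\mathfrak a(u,\phi)+\ip{B(u,u)}\phi\\
+O\big(\nu^{1/4}D\|\nabla_h\partial_3\phi\|_{L^1_zL^2_x}\big)\Big]dt-\sum_i\ip{\Gt_iu}\phi\,dW^i,
\end{multline}
with $B(P_\ell u,u)$ in case (C).

Finally, let $\mathcal S=\{d(z)<\eps^{-1/4}\delta\}$. The \emph{layer} at the lower plate is
\[
U(Z)=u^h\big(\cdot,\delta\min(Z,\eps^{-1/4})\big),\qquad Z\ge0,
\]
and likewise at the upper plate. Then $U(0)=0$ and
\begin{equation}\label{Ubound}
\sqrt{\nu/\eps}\sum_{\rm plates}\|U'\|^2\le\nu\|\partial_3u\|_{L^2(\mathcal S)}^2\le D^2.
\end{equation}

\subsection{Fast Oscillations}\label{s:osc}

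An \emph{oscillator of frequency $\omega$} is a complex It\^o process, one for each $(\nu,\eps)$, such that
\begin{equation}\label{osc}
da=\Big(-\frac{\ii\omega}\eps a+f\Big)dt+\sum_ig_i\,dW^i,\qquad|a|\le CX^p,\quad|f|\le CX^pD^2,\quad|g|_{\ell^2}\le CX^pD.
\end{equation}
A product of oscillators is an oscillator, and the frequencies add. Conjugation reverses the frequency. By \eqref{ibp} and \eqref{mom},
\begin{equation}\label{avg}
\av a=O(\eps)\qquad\text{if }\omega\ne0.
\end{equation}
Each coefficient $v_j$ is an oscillator of frequency $\omega_j$. To obtain a similar statement for $u$ we correct $\varphi_j$ at the plates, in the manner of Kato \cite{Ka}. Fix a real $\psi\in C_c^\infty([0,1))$ with $\psi(0)=1$ and $\int\psi=0$. At the plate $z\in\{0,1\}$ let $b_j=\psi(Z)\tr_z\varphi_j$, and put
\[
\phi_j=\varphi_j-\sum_{\rm plates}\hat b_j\in V,\qquad a_j=\ip u{\phi_j}.
\]

\begin{lemma}\label{modes}
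The process $a_j$ is an oscillator of frequency $\omega_j$. With constants depending on $k_j$ but not on $n_j$,
\[
|a_j-u_j|\le C\sqrt\delta X,\qquad|f|\le C(1+n_j)D^2,\qquad|g|_{\ell^2}\le CD.
\]
For fixed $j$ we have $g_i=-\ip{G_iu}{\varphi_j}$ up to $o(1)D$ in $\ell^2$, and
\begin{gather*}
f=-\mathfrak a(u,\varphi_j)-\ip{B(u,u)}{\varphi_j}-F_j+o(1)D^2,\\
F_j=-\sqrt{\nu/\eps}\sum_{\rm plates}\big[((J-\ii\omega_j)U,b_j)+(K_\nu U',b_j')\big],\qquad|F_j|\le C(\nu/\eps)^{1/4}D.
\end{gather*}
\end{lemma}

\begin{proof}
Take $\phi=\phi_j$ in \eqref{weak2}. Since $\ip{Ju}{\varphi_j}=\ii\omega_ju_j$,
\[
\ip{Ju}{\phi_j}=\ii\omega_ja_j-\sum_{\rm plates}\ip{(J-\ii\omega_j)u}{\hat b_j}.
\]
In the first two terms of \eqref{weak2}, the horizontal components of $\hat b_j$ give $F_j$, and the vertical components give $O(\sqrt\delta D)$. The bound on $F_j$ follows from \eqref{Ubound}.

The term $\nu\ip{K_\nu\partial_3u}{\partial_3\varphi_j}$ and the remainder in \eqref{weak2} are $O((1+n_j)\nu^{1/4}D)$. By \eqref{hat} and \eqref{thin}, the other terms containing $\hat b_j$ are $O(\sqrt\eps D^2)$. Also $|\mathfrak a(u,\varphi_j)|+|\ip{B(u,u)}{\varphi_j}|\le C(1+n_j)D^2$. In case (C) these estimates are unchanged, and removing $P_\ell$ costs $C(1+n_j)D^2/\ell$.

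Finally $|g|_{\ell^2}\le CD\|\phi_j\|$. The formula for $g_i$ follows from $\|\hat b_j\|\le C\sqrt\delta$ and $\ip{\GG_i^zu}{\varphi_j}=\ip u{\GG_i^{z*}\varphi_j}$.
\end{proof}

Let $u^{>n}$ be the part of $u$ with $n_j>n$. In case (C), its energy does not move vertically on the fast time scale.

\begin{lemma}\label{slow}
Assume (C). Let $a$ be an oscillator of frequency $\lambda\ne0$, and let $\chi\in C([0,1])$ satisfy $\chi(0)=\chi(1)$. Then
\[
\lim_{n\to\infty}\limsup\big|\av{a\ip{\chi(z)u^{>n}}{u^{>n}}}\big|=0.
\]
\end{lemma}

\begin{proof}
By linearity and uniform approximation, we may take $\chi=1$ or $\chi=\zeta^2$ with $\zeta\in C_c^\infty(0,1)$ real. Put $\mathcal A=I$ in the first case. In the second put
\[
\mathcal Af=\curl\big(\zeta(1-\Delta)^{-1}\zeta\curl f\big),
\]
with the inverse taken on $\T^2\times\mathbb R$. The operator $\mathcal A$ is symmetric on $H$, and bounded on $H$ and $V$. Commuting the cutoffs and using $\nabla\cdot f=0$ shows that $\mathcal C=\mathcal A-\chi$ is bounded from $H$ to $H^1(\mathcal O)$. It commutes with $\nabla_h$.

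With $\tilde u=P_\ell u$ we have
\[
\ip{\tilde u\cdot\nabla u}{\mathcal Au}=-\tfrac12\ip{\chi'\tilde u^3u}u-\ip{\tilde u^h\cdot\nabla_h\mathcal Cu}u-\ip{\tilde u^3\partial_3\mathcal Cu}u.
\]
Estimate $\tilde u^3$ and $\nabla_h\mathcal Cu$ in $L^\infty_zL^2_x$, and the other factors in $L^2_zL^4_x$. By \eqref{basic} the total is $O(XD^2)$. The viscous and It\^o terms in $d\ip{\mathcal Au}u$ are $O(D^2)$. Applying \eqref{ibp} to $\eps a\ip{\mathcal Au}u$ therefore gives $\av{a\mathcal F(u)}\to0$, where
\[
\mathcal F(f)=\ii\lambda\ip{\mathcal Af}f+2\ip{\LL f}{\mathcal Af}=\sum_{j,l}\ii(\lambda+\omega_j+\omega_l)f_jf_l\int_{\mathcal O}\mathcal A\varphi_j\cdot\varphi_l.
\]
Each single term of $\av{a\mathcal F(u)}$ tends to zero, by Lemma \ref{modes} and \eqref{avg}, or because its coefficient vanishes.

The form $\mathcal F(u)-\mathcal F(u^{>n})$ always has a factor with $n_j\le n$. So it is a finite sum of such terms, up to an arbitrarily small multiple of $\|\nabla_hu\|^2$. Hence $\av{a\mathcal F(u^{>n})}\to0$. Lastly, $\ip{Jf}{\chi f}=0$ for real $f$, and $\mathcal C:H\to L^2$ is compact. Thus $\mathcal F(u^{>n})$ differs from $\ii\lambda\ip{\chi u^{>n}}{u^{>n}}$ by at most $c_nX^2$, where $c_n\to0$.
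\end{proof}

\begin{lemma}\label{nonlin}
Let $\Delta_N=\ip{B(u,u)-\BB(u,u)}{v^N}$. In each of the cases (A), (B), (C), with $C$ independent of $N$,
\[
\limsup\av{\Delta_N-\tfrac18\|\nabla_h(u-v^N)\|^2-C\|\nabla_hv\|^2\|u-v^N\|^2}\le0.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{res}, $\Delta_N$ is a finite sum of expressions $\bar v_m\sum_{\lambda_{jl}\ne0}c_{jl}u_ju_l$. Each single term has average tending to zero, by Lemma \ref{modes} and \eqref{avg}. Restricting $u$ to $|k|\le M$ costs $C_NX^2D/M$.

\emph{Case (A).} We show that $\av{\Delta_N}\to0$. Fix $M$ and $m$, so that each $j$ has boundedly many partners $l$. By Lemma \ref{res}(2), the pairs with $|\lambda_{jl}|<c_0$ reduce to a finite sum, up to an arbitrarily small multiple of $X^3$.

For the pairs with $|\lambda_{jl}|\ge c_0$, put $n_*=\eps^{-3/5}$. Those with $\max(n_j,n_l)>n_*$ contribute at most
\[
CXn_*^{-2}\|\partial_3u\|^2\le C\eps^{1/5}XD^2.
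\]
There remain $O(n_*)$ pairs. In these we replace $u_j,u_l$ by $a_j,a_l$, at a cost $C\sqrt{\delta n_*}X^3=o(1)X^3$. Also $\sum|a_j|^2\le CX^2$ over these modes. Summing over the remaining pairs, let
\[
\Xi=\eps\sum\frac{c_{jl}}{\lambda_{jl}}\bar v_ma_ja_l.
\]
Then $|\Xi|\le C\eps X^3$. By Lemma \ref{modes} and Cauchy-Schwarz, the drift of $\Xi$ is
\[
-\ii\sum c_{jl}\bar v_ma_ja_l+O(\eps n_*^{3/2}X^pD^2).
\]
Since $\eps n_*^{3/2}=\eps^{1/10}$, \eqref{ibp} completes this case.

\emph{Cases (B) and (C).} Fix $n\ge N$. The pairs with $\min(n_j,n_l)\le n$ form a finite sum after the horizontal truncation, so their average tends to zero. By Lemma \ref{res}(1), the other pairs add up to $-\ip{u^{>n}\otimes u^{>n}}{\nabla v^N}$. The vertical component of $u^{>n}$ has norm at most $CD/n$. Hence \eqref{basic} bounds this expression by
\[
\frac{C_N}nX^2D+\frac18\|\nabla_hu^{>n}\|^2+C\int_0^1|u^{>n}(z)|^2\big(|\nabla_hv^N(z)|^2+|\nabla_hv^N(1-z)|^2\big)dz.
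\]
The bracket is a finite sum $\sum\chi_{jl}(z)v_j\bar v_l$ over pairs with $k_j=k_l$, and $\chi_{jl}(0)=\chi_{jl}(1)$. Its diagonal part is at most $C\|\nabla_hv\|^2$, with $C$ independent of $N$.

In case (B) there are no other terms, since $v=w$ by \eqref{lin}. In case (C), distinct modes with the same $k$ have distinct frequencies, so Lemma \ref{slow} removes the other terms as $n\to\infty$. We conclude by noting that $u^{>n}=(u-v^N)^{>n}$.
\end{proof}

\subsection{The Stochastic Ekman Layer}\label{s:layer}

In this subsection $\beta>0$. Thus $\nu$, $\eps$ and $\delta$ are comparable, and $\|U'\|\le CD$. We argue at the lower plate.

\begin{lemma}\label{layer}
Fix $M$, $R$ and $\eta\in(0,\frac12)$. There is a process $Y$ in $L^2(0,R;\mathfrak h_M)$ such that, for $b\in H_0^1(0,R;\mathfrak h_M)$,
\begin{equation}\label{Yeq}
\eps\,d(Y,b)=\big[(\Gamma u-JU,b)-(KU',b')+E(b)\big]dt-\sqrt\eps\sum_i\big[\sigma(S_iU',b)+E_i(b)\big]dW^i.
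\end{equation}
With $C$ depending on $M,R$ but not on $\eta$,
\begin{align*}
|(Y-U,b)|&\le(C\eta+o(1))\|u\|\|b\|,\\
|E(b)|&\le\big((C\eta+o(1))D+C_\eta\sqrt\eps D^2\big)\|b\|_{H^1},\\
|E_i(b)|&\le o(1)\|\xi_i\|_{W^{1,\infty}}D\|b\|.
\end{align*}
In particular $\|Y\|\le C\min(D,\eps^{-1/2}X)$ for small $\eps$.
\end{lemma}

\begin{proof}
We first construct a real linear map $\Theta$ from $\mathfrak h_M$ to smooth divergence-free fields of zero horizontal mean, such that
\[
\Theta g|_{z=0}=-(\divh g)e_3,\qquad\Theta g|_{z=1}=0,\qquad\|\PP\Theta g\|\le\eta|g|.
\]
Take $\zeta\in C_c^\infty(0,1)$ with integral one. The field $-(\zeta g,\divh g\int_z^1\zeta)$ has the required traces. For $g$ in a real basis of $\mathfrak h_M$, subtract from this field a smooth element of $V$ which is close in $H$ to its projection.

Let $g=\int b\,dZ$. Then $\phi=\hat b+\delta\Theta g$ belongs to $V$. Define $Y$ by
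\[
(Y,b)=\delta^{-1}\ip u\phi=(U,b)+\delta^{-1}\ip{u^3}{\hat b^3}+\ip u{\PP\Theta g}.
\]
This gives the first bound. Now multiply \eqref{weak2} by $\eps/\delta$. Writing $Ju=\LL u+\nabla q$ and integrating by parts, we find
\[
\ip{Ju}{\Theta g}=\ip{\LL u}{\PP\Theta g}-\ip{\Gamma u}g_h.
\]
So the Coriolis term gives $(\Gamma u-JU,b)+O(\eta\|u\|\|b\|)$. As $\eps\nu=\delta^2$, the vertical diffusion gives $-(KU',b')+o(1)D\|b\|_{H^1}$. By \eqref{hat} and \eqref{thin}, the other drift terms belong to $E(b)$.

In the noise, $\nu^\alpha\ip{\xi_i^3\partial_3u^h}{\hat b^h}=\nu^\alpha(S_iU',b)$, and $\eps\nu^\alpha/\delta=\sqrt\eps(\sigma+o(1))$. The rest of $\ip{\Gt_iu}\phi$ is at most $C_\eta\eps\|\xi_i\|_{W^{1,\infty}}D\|b\|$. Indeed, in the horizontal transport and the stretching terms paired with $\hat b$, we move any derivative to $\hat b$ and use \eqref{thin}. The terms with $\hat b^3$ or $\delta\Theta g$ carry a factor $\delta$.
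\end{proof}

\begin{lemma}\label{profile}
Let $a$ be an oscillator of frequency $\omega=\omega_j$. Then, weakly in $H^1(0,R;\mathfrak h)$ for every $R$,
\begin{equation}\label{prof}
\av{\bar a\big(U-(I-e^{-Z\Lambda_\omega})\tr_0\Pi_\omega u\big)}\rightharpoonup0.
\end{equation}
Consequently
\begin{equation}\label{friction}
\av{\bar a\big(F_j-\sqrt\beta\ip{\EE u}{\varphi_j}\big)}\to0.
\end{equation}
\end{lemma}

\begin{proof}
Every subsequence has a further subsequence along which $\av{\bar au}\rightharpoonup u_\infty$ in $V_h$ and $\av{\bar aU}\rightharpoonup U_\infty$ locally in $H^1$. Here $U_\infty(0)=0$ and $U_\infty'\in L^2(0,\infty;\mathfrak h)$. By Lemma \ref{modes} and \eqref{avg}, $u_\infty=\Pi_\omega u_\infty$.

Apply \eqref{ibp} to $\eps\bar a(Y,b)$, which is $O(\sqrt\eps X^p)$. The terms containing the coefficients $f,g$ of \eqref{osc} are $O(\sqrt\eps X^pD^2)$. In the limit,
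\[
(\Gamma u_\infty-(J-\ii\omega)U_\infty,b)-(KU_\infty',b')=O(\eta).
\]
The left side does not depend on $\eta$, and $M,R$ are arbitrary. By \eqref{Gamma}, $\Psi=U_\infty-\tr_0u_\infty$ therefore solves $\Psi''=\Lambda_\omega^2\Psi$. The function $\Psi'+\Lambda_\omega\Psi$ grows exponentially unless it is zero. Since $\Psi'\in L^2$, it is zero. So $\Psi=-e^{-Z\Lambda_\omega}\tr_0u_\infty$, which proves \eqref{prof}.

For $U_\infty=(I-e^{-Z\Lambda_\omega})g$, integration by parts and $\int\psi=0$ give
\[
((J-\ii\omega)U_\infty,b_j)+(KU_\infty',b_j')=-\ip{K\Lambda_\omega g}{\tr_0\varphi_j}_h.
\]
Adding the two plates and using \eqref{ekman} gives \eqref{friction}.
\end{proof}

The next proposition is the central estimate. It accounts for the energy dissipated by the fluctuations, which Lemma \ref{profile} does not see.

\begin{proposition}\label{diss}
We have $\liminf\av{\nu\|\partial_3u\|_{L^2(\mathcal S)}^2-\sqrt\beta\ip{\EE u}u}\ge0$.
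\end{proposition}

\begin{proof}
We first prove that, for each $\kappa\in(0,1)$,
\begin{equation}\label{work}
\liminf\av{\|U'\|^2-\mathcal W_\kappa}\ge0,\qquad\mathcal W_\kappa=\int_0^\infty e^{-\kappa Z}\ip{U(Z)}{\Gamma u}_h\,dZ.
\end{equation}

\emph{Step 1: localisation.} For $s\in(0,1)$ choose $\chi\in C_c^\infty(0,\infty)$ with $0\le\chi\le1$, $\chi=1$ on $[s,1/s]$ and $|Z\chi'|\le s$. Put $\rho=\chi e^{-\kappa Z}$. Take $M$ and $R$ so large that $\chi$ is supported in $[1/M,R-1]$.

Fix a smooth even function $\vartheta:\mathbb R^2\to[0,1]$, supported in the unit ball and equal to one near zero. Let $\vartheta_M$ be the multiplier $\vartheta(k/M)$, and set
\[
Pf(Z)=M\int_Z^{Z+1/M}\vartheta_Mf(Z_1)\,dZ_1.
\]
This is a contraction on $L^2(0,\infty;\mathfrak h)$ which commutes with $J$ and $\partial_Z$. The usual commutator estimate gives $\|[P,S_i]\|\le C\|\xi_i\|_{W^{1,\infty}}/M$. Also $P^*\sqrt\rho$ maps $L^2$ boundedly into $H_0^1(0,R;\mathfrak h_M)$. By \eqref{Yeq}, $y=\sqrt\rho\,PY$ is therefore an It\^o process in $L^2$.

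\emph{Step 2: the energy balance.} The error $\sqrt\eps D^2$ in Lemma \ref{layer} is too large for the It\^o formula for $\|y\|^2$. We use $\frac\eps2\Phi(\|y\|^2)$ instead, where $\Phi(q)=(1+q)^{1-\eta}$. From $\|y\|\le C\min(D,\eps^{-1/2}X)$ we get, at $q=\|y\|^2$,
\begin{equation}\label{Phi}
\eps\Phi\le C\eps^\eta X^2,\qquad\sqrt\eps\,\Phi'\|y\|\le C\eps^\eta X,\qquad q|\Phi''|\le\eta,\qquad0\le1-\Phi'\le C\eta D.
\end{equation}
In this step constants may depend on $M,R$. By the first bound and \eqref{ibp}, the averaged drift tends to zero. The second bound removes the error $C_\eta\sqrt\eps D^2$. By the third, the term with $\Phi''$ is $O(\eta D^2)$. The other errors, including the replacement of $y$ by $\sqrt\rho\,PU$, are at most $(C\eta+o(1))D^2$. Since $J$ is skew, we obtain
\begin{equation}\label{balance}
\limsup|\av{\Phi'\mathcal I}|\le C\eta,
\end{equation}
where
\[
\mathcal I=\mathcal W-(PKU',(\rho PU)')+\frac{\sigma^2}2\sum_i\|\sqrt\rho\,PS_iU'\|^2,\qquad\mathcal W=(\vartheta_M\Gamma u,\rho PU).
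\]

\emph{Step 3: cancellation and convexity.} Commute $P$ with $K$ and with $S_i$. This costs $C_{s,\kappa}D^2/M$. By \eqref{K}, the quadratic variation then cancels the contribution of $K-I$ to the dissipation. With $m(Z)=\ip{KPU}{PU}_h\ge0$, we are left with
\[
\mathcal I=\mathcal W-\|\sqrt\rho\,PU'\|^2-\frac12\int\rho'm'\,dZ+O(C_{s,\kappa}D^2/M).
\]
Integration by parts gives
\[
-\frac12\int\rho'm'=\frac{\kappa^2}2\int\rho m-\frac12\int\chi'e^{-\kappa Z}(m'+\kappa m).
\]
The first term is nonnegative. Hardy's inequality gives $\|PU/Z\|_{L^2(Z\ge1/M)}\le4\|U'\|$, so the second is $O(sD^2)$, with a constant independent of $s,\kappa,M$. Hence
\[
\mathcal I\ge\mathcal W-\|U'\|^2-(Cs+C_{s,\kappa}/M)D^2.
\]

Insert this in \eqref{balance} and use $0\le\Phi'\le1$. Since $|\mathcal W|\le C_{M,R}XD$, the last bound in \eqref{Phi} lets us replace $\Phi'\mathcal W$ by $\mathcal W$ as $\eta\to0$. We find
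\[
\liminf\av{\|U'\|^2-\mathcal W}\ge-Cs-C_{s,\kappa}/M.
\]
The operator $\Gamma:V_h\to\mathfrak h$ is compact, and $|U(Z)-U(Z_1)|\le C|Z-Z_1|^{1/2}D$. So $|\mathcal W-\mathcal W_\kappa|/D^2$ tends to zero uniformly as $M\to\infty$ and then $s\to0$. This proves \eqref{work}.

\emph{Step 4: the work of the pressure.} Put $g_\omega=\tr_0\Pi_\omega u$. In $\mathcal W_\kappa$ replace $\Gamma u$ by $\Gamma\Pi^Nu$, and apply \eqref{prof} with $a=a_j$ to each of its modes. Up to a vanishing average, the result is
\[
\sum_\omega\ip{\big(\kappa^{-1}-(\kappa+\Lambda_\omega)^{-1}\big)g_\omega}{\Gamma\Pi^N\Pi_\omega u}_h.
\]
Inserting and removing $\Pi^N$ costs at most $C_\kappa\|\Gamma(I-\Pi^N)\|_{V_h\to\mathfrak h}D^2$, and this operator norm tends to zero.

Now $\Gamma\Pi_\omega u=(J-\ii\omega)g_\omega$, and $J-\ii\omega=K\Lambda_\omega^2$ is skew-adjoint. Taking real parts removes the term with $\kappa^{-1}$, and
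\[
\av{\mathcal W_\kappa-\operatorname{Re}\textstyle\sum_\omega\ip{K\Lambda_\omega^2(\kappa+\Lambda_\omega)^{-1}g_\omega}{g_\omega}_h}\to0.
\]
Finally $\|\Lambda_\omega^2(\kappa+\Lambda_\omega)^{-1}-\Lambda_\omega\|\le\kappa$ for all $\omega$. Let $\kappa\to0$ in \eqref{work}, add the two plates, and use \eqref{ekman} and \eqref{Ubound}.
\end{proof}

When $\beta=0$, Proposition \ref{diss} is trivial, and \eqref{friction} follows from the bound on $F_j$ in Lemma \ref{modes}. So both are available in all three cases.

\subsection{Proof of the Main Result}\label{s:proof}

\begin{proof}[Proof of Theorem \ref{main}]
It remains to prove \eqref{conv} in cases (A), (B) and (C). We write $o_*(1)$ for a quantity whose absolute value has $\lim_{N\to\infty}\limsup=0$. Summing over the modes of $\Pi^N$, define the continuous processes
\[
\mathcal X=\operatorname{Re}\sum_ja_j\bar v_j,\qquad\mathcal R=\mathsf e-2\mathcal X+\|v\|^2.
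\]
By the energy inequality, Lemma \ref{modes} and \eqref{tail},
\begin{equation}\label{Rlow}
\mathcal R_t\ge\|u_t-v_t\|^2-\varrho,\qquad\E\varrho=o_*(1),\qquad\mathcal R_0=o_*(1),
\end{equation}
where $\varrho=2X\sup_t\|v-v^N\|+C_N\sqrt\delta X^2$. A dot will denote the drift of a process.

\emph{The drift of $\mathsf e$.} Let $M_i=\GG_i^h+\GG_i^{h*}$. By \eqref{energy} and the first part of Lemma \ref{noise},
\[
\dot{\mathsf e}=-2\mathfrak a(u,u)+\sum_i\|G_iu\|^2-2\nu\|\partial_3u\|^2+\nu^\alpha\sum_i\ip{S_i\partial_3u}{M_iu}+o(1)D^2.
\]
In the last sum write $M_iu=M_iv^N+M_i(u-v^N)$. The first part gives $o(1)D^2$ after integration by parts in $z$. On $\mathcal S$, the second part gives $o(1)D^2$ as well, because the Poincar\'e inequality yields $\|u-v^N\|_{L^2(\mathcal S)}\le o(1)D$. Outside $\mathcal S$ it gives at most
\[
2\nu\|\partial_3u\|_{L^2(\mathcal O\setminus\mathcal S)}^2+C\|u-v^N\|^2.
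\]
The dissipation in $\mathcal S$ is left intact. Proposition \ref{diss} and \eqref{tail} now give
\begin{equation}\label{de}
\av{\dot{\mathsf e}}\le\av{-\mathfrak q(u,u)+C\|u-v\|^2}+o_*(1).
\end{equation}

\emph{The drift of $\mathcal X$.} The terms of order $1/\eps$ cancel in $d(a_j\bar v_j)$. By Lemma \ref{modes}, and \eqref{friction} with $a=v_j$, the quantity $\av{\dot{\mathcal X}}$ differs by $o(1)$ from the average of
\begin{multline*}
-\mathfrak a(u,v^N)-\ip{\sqrt\beta\,\EE u+\BB(u,u)}{v^N}-\Delta_N\\
-\mathfrak a(v,\Pi^Nu)-\ip{\sqrt\beta\,\EE v+\BB(v,v)}{\Pi^Nu}+\sum_i\ip{\Pi^NG_iu}{G_iv}.
\end{multline*}
Except in $\Delta_N$, we may remove $\Pi^N$ at a cost $o_*(1)$. In the first line this follows from \eqref{Bbound}, \eqref{tail} and \eqref{mom}. In the second, the same bounds let us replace $v$ by $v^{N'}$, with an error which is small for large $N'$, uniformly in $N$. The field $v^{N'}$ lies in a fixed finite dimensional space, so we can then use the strong convergence $\Pi^N\to I$ in $H$ and in $V_h'$.

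By skew-symmetry, $\ip{\BB(u,u)}v+\ip{\BB(v,v)}u=-\ip{\BB(u-v,v)}{u-v}$. Thus
\begin{equation}\label{dX}
\av{\dot{\mathcal X}}=\av{-\mathfrak q(u,v)+\ip{\BB(u-v,v)}{u-v}-\Delta_N}+o_*(1).
\end{equation}

\emph{Conclusion.} By \eqref{Bbound} and Young's inequality,
\[
|\ip{\BB(u-v,v)}{u-v}|\le\tfrac18\|\nabla_h(u-v)\|^2+C\|v\|^2\|\nabla_hv\|^2\|u-v\|^2.
\]
Combine \eqref{venergy}, \eqref{de} and \eqref{dX} with \eqref{coer} and Lemma \ref{nonlin}. In that lemma $v^N$ may be replaced by $v$, by \eqref{tail} and \eqref{mom}. We obtain
\[
\av{\dot{\mathcal R}+\tfrac12\|\nabla_h(u-v)\|^2-\mathsf g\|u-v\|^2}\le o_*(1),\qquad\mathsf g=C(1+\|v\|^2)(1+\|\nabla_hv\|^2).
\]
The constant and the error are uniform over weights, and $C$ does not depend on $N$.

For a stopping time $\tau\le T$, take $\theta_t=\mathbf 1_{t<\tau}\exp(-\int_0^t\mathsf g)$. Then $\int_0^T\theta\mathsf g\,dt\le1$. The product rule and \eqref{Rlow} give
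\begin{equation}\label{final}
\E\big[e^{-\int_0^\tau\mathsf g}\,\mathcal R_\tau\big]+\tfrac12\av{\|\nabla_h(u-v)\|^2}\le o_*(1).
\end{equation}
Given $\lambda>0$, let $\tau$ be the first time at which $\mathcal R\ge\lambda$, or $T$ if there is none. As $\mathcal R\ge-\varrho$, we get for every $L$
\[
\lambda e^{-L}\,\mathbb P\Big(\sup_t\mathcal R_t\ge\lambda,\ \int_0^T\mathsf g\,dt\le L\Big)\le o_*(1).
\]
By \eqref{mom}, $\mathbb P(\int_0^T\mathsf g\,dt>L)\le C/L$. With \eqref{Rlow}, this shows that $\sup_t\|u-v\|\to0$ in probability. Taking $\tau=T$ in \eqref{final} shows in the same way that $\int_0^T\|\nabla_h(u-v)\|^2dt\to0$ in probability. The moment bounds \eqref{mom} now give \eqref{conv}.
\end{proof}

\subsection{Optimality of the Exponent}\label{s:sharp}

\begin{proof}[Proof of Theorem \ref{sharp}]
Here $\Gt_1=\nu^\alpha\partial_3=-\Gt_1^*$, and $\partial_3u\in H$. So $\|u_t\|^2+2\int_0^t\|\nabla_hu\|^2ds\le\|u_0\|^2$. The drift in \eqref{weak} is that of the deterministic equation with vertical viscosity $\nu'=\nu+\frac12\nu^{2\alpha}$.

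In this proof put $\delta=\sqrt{\eps\nu'}$, so that $\delta\to0$ and $\eps/\delta\to0$. Let $\Lambda=(I-J)/\sqrt2$, which satisfies $\Lambda^2=-J$. Define the matrices
\[
\mathsf M(z)=I-\frac{\cosh(\Lambda(z-\frac12)/\delta)}{\cosh(\Lambda/2\delta)},\qquad
\mathsf N=\Big(\int_0^1\mathsf M\,dz\Big)^{-1}=I+2\delta\Lambda^{-1}+O(\delta^2).
\]
By density we may take $g\in\Pi_0H$ to be a real trigonometric polynomial. The field with components $\phi^h=\mathsf M\mathsf Ng$ and $\phi^3=-\divh\int_0^z\phi^h$ belongs to $V$. Since $\delta^2\mathsf M''=J(I-\mathsf M)$ and $\ip u{Jg}=0$,
\[
\frac1\eps\ip{Ju}\phi+\nu'\ip{\partial_3u^h}{\partial_3\phi^h}=-\frac1\eps\ip{u^h}{J\mathsf Ng}=\frac{\sqrt2\,\delta}\eps\big(\ip ug+O(\delta)\big).
\]

The fields $\phi$, $\nabla_h\phi$ and $\partial_3\phi^3$ are uniformly bounded, and so is $\|\sqrt d\,\partial_3\phi\|_{L^2_zL^\infty_x}$. By \eqref{basic}, the other drift terms in \eqref{weak} are at most $C(1+\|\nabla_hu\|)$. The martingale integrand satisfies $\nu^\alpha|\ip u{\partial_3\phi}|\le C\sqrt{\delta/\eps}$. Integrating \eqref{weak} and multiplying by $\eps/\delta$, we obtain
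\[
\E\Big|\int_0^t\ip{u_s}g\,ds\Big|\le C\big(\delta+\sqrt{\eps/\delta}\big)\longrightarrow0.
\]

Suppose that $\Pi_0u$ converged in $L^2(\Omega;L^\infty(0,T;H))$ along a subsequence. The continuous functions $t\mapsto\E\ip{u_t}{\Pi_0u_0}$ would then converge uniformly. Their limit has zero integral over every $[0,t]$, so it vanishes identically. Its value at $t=0$ is $\|\Pi_0u_0\|^2$, and hence $\Pi_0u_0=0$.
\end{proof}

We close with the limits of these results. The proof gives no rate of convergence. For $\beta=0$ and three dimensional data it applies to the solutions of Subsection \ref{s:sel}, and we do not know whether all Leray solutions converge. The treatment of the waves uses that $\mathcal O$ has no three-wave resonances, which can fail for other aspect ratios. Finally, neither theorem covers the different scaling $\nu\ll\nu^{2\alpha}\lesssim\eps$, in which $\alpha<\frac12$ and the rotation is slowed to match the noise.

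\begin{thebibliography}{99}
\bibitem{AV} A. Agresti, M. Veraar, The critical variational setting for stochastic evolution equations, Probab. Theory Related Fields 188 (2024); arXiv:2206.00230.
\bibitem{BMN} A. Babin, A. Mahalov, B. Nicolaenko, Regularity and integrability of 3D Euler and Navier-Stokes equations for rotating fluids, Asymptot. Anal. 15 (1997).
\bibitem{BM} Z. Brze\'zniak, E. Motyl, Existence of a martingale solution of the stochastic Navier-Stokes equations in unbounded 2D and 3D domains, J. Differential Equations 254 (2013).
\bibitem{CDGG1} J.-Y. Chemin, B. Desjardins, I. Gallagher, E. Grenier, Ekman boundary layers in rotating fluids, ESAIM Control Optim. Calc. Var. 8 (2002), 441--466.
\bibitem{CDGG2} J.-Y. Chemin, B. Desjardins, I. Gallagher, E. Grenier, \emph{Mathematical Geophysics}, Oxford University Press, 2006.
\bibitem{CFG} J.-Y. Chemin, F. Fanelli, I. Gallagher, Ekman boundary layers in a domain with topography, arXiv:2407.17050.
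\bibitem{D} A.-L. Dalibard, Asymptotic behaviour of a rapidly rotating fluid with random stationary surface stress, arXiv:0803.0396.
\bibitem{EM} P. Embid, A. Majda, Averaging over fast gravity waves for geophysical flows with arbitrary potential vorticity, Comm. Partial Differential Equations 21 (1996).
\bibitem{FM} F. Flandoli, A. Mahalov, Stochastic three-dimensional rotating Navier-Stokes equations: averaging, convergence and regularity, Arch. Ration. Mech. Anal. 205 (2012).
\bibitem{G} D. Goodair, Anisotropic inviscid limit for the Navier-Stokes equations with transport noise between two plates, arXiv:2603.13199.
\bibitem{GS} D. Goodair, S. Sobczak, Ekman boundary layers under transport noise, arXiv:2609.22011.
\bibitem{GM} E. Grenier, N. Masmoudi, Ekman layers of rotating fluids, the case of well prepared initial data, Comm. Partial Differential Equations 22 (1997).
\bibitem{Ka} T. Kato, Remarks on zero viscosity limit for nonstationary Navier-Stokes flows with boundary, in \emph{Seminar on Nonlinear Partial Differential Equations}, Springer, 1984.
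\bibitem{M} N. Masmoudi, Ekman layers of rotating fluids: the case of general initial data, Comm. Pure Appl. Math. 53 (2000).
\bibitem{S} S. Schochet, Fast singular limits of hyperbolic PDEs, J. Differential Equations 114 (1994).
\bibitem{WZ} Y.-G. Wang, M. Zhao, On zero-viscosity limit for the Navier-Stokes equations with rotation and additive white noise, 2024.
\end{thebibliography}

\end{document}
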